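\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{On the Length of Locally Decodable Codes Below Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sun and Jafar showed that perfectly smooth locally decodable codes (LDCs) with $K$ source symbols and locality $N$ have capacity $C^*=(N-1)/(1-N^{-K})$, and that the shortest code of symbol rate exactly $C^*$ has length $N^K$. We determine the exponential growth rate of the minimum length at every symbol rate. There is a sharp threshold at $N-1$. At rate $N-1$ or more, every perfectly smooth LDC, linear or not, has length at least $N^{K-1}$. At every fixed rate below $N-1$, there are explicit linear codes of length $\exp(O(K^{1-c}))$ for some $c>0$. Hence private information retrieval from $N$ databases can approach its capacity with upload cost $o(K)$. Earlier schemes with sublinear upload had asymptotic rate at most $1-2/N$, which is zero for two databases. We also show that linear codes of any fixed symbol rate above $N-2$ have length $\exp(\Omega(\log^2K))$, whatever the size of the symbols. In particular, linear codes of locality two cannot have both constant symbol rate and polynomial length.
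\end{abstract}

\section{Introduction}
In a locally decodable code (LDC) with locality $N$, there are $K$ source symbols of $L_w$ bits and $M$ coded symbols of $L_x$ bits, and each source symbol is determined by certain sets of $N$ coded symbols. The code is perfectly smooth (an SLDC) if, for each source symbol, these decoding sets cover the coded symbols evenly. Its symbol rate is $R_s=L_w/L_x$.

For example, let $W_1,\dots,W_K\in\F_3$ with $K\ge2$, and store each sum $\pm W_1\pm\cdots\pm W_K$ once, up to a global sign. Changing the sign of $W_k$ pairs up the coded symbols, and every pair reveals $W_k$. This is an SLDC with
\begin{equation}\label{eq:signs}
N=2,\qquad R_s=1,\qquad M=2^{K-1}.
\end{equation}

LDCs go back to Katz and Trevisan \cite{KT}. They are closely tied to private information retrieval (PIR) \cite{CGKS}, where $N$ is the number of databases, $R_s/N$ is the download rate, and $\log M$ is essentially the upload cost. Sun and Jafar \cite{SJ} proved that the largest symbol rate of an SLDC is
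\[
C^*(N,K)=\frac{N-1}{1-N^{-K}},
\]
and that the least length at which it is attained is $N^K$. Tian, Sun and Chen \cite{TSC} proved a parallel result on the upload cost of decomposable PIR schemes. Both converses require the rate to equal the capacity exactly. Sun and Jafar left the other rates open, and asked in particular which rates allow polynomial length.

The closest later work that we know is that of Fosli, Ishai, Kolobov and Wootters \cite{FIKW}. For fixed $N$ and integers $2\le d<N$, they obtain $R_s=N-d$ with $\log M=O(K^{1/d})$. They also obtain $R_s=N-\Theta(\sqrt N)$ with $\log M=K^{o(1)}$, using the matching vector codes of \cite{Yek,Efr}. For $N=2$, Dvir and Gopi \cite{DG} achieve $\log M=K^{o(1)}$, and Ball, Podolskii and Prior \cite{BPP} recently reached $\log M=2^{O((\log\log K)^2)}$. In both of these schemes the symbol rate tends to zero. Thus, to our knowledge, subexponential length was not known at any fixed rate above $N-2$.

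In the other direction, codes of locality two have exponential length if the alphabet is bounded \cite{GKST,KdW}, or if the code is linear and every symbol is a single field element \cite{DS}. Neither result covers vector symbols over growing alphabets. There the Katz--Trevisan bound is only quadratic.

In this paper we show that exponential length is needed precisely when $R_s\ge N-1$. Our main result is a construction of length $\exp(O(K^{1-c}))$ at every fixed rate below $N-1$. It starts from a code of locality two and rate $1/4$, in which interference occupies three of the four dimensions of a coded symbol. We then treat the interference as a new set of source symbols and cancel it with a second such code. This takes no additional space, and leaves $9/16$ of the dimensions occupied. Repeating the step drives this fraction to zero.

We complement the construction with two converses. The first shows that $M\ge N^{K-1}$ as soon as $R_s\ge N-1$. The second rules out polynomial length for linear codes at every fixed rate above $N-2$. It settles the question of \cite{SJ} for linear codes of locality two and constant rate.

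{\it Notation: $[a:b]=\{a,a+1,\dots,b\}$ and $X_S=(X_m)_{m\in S}$. We write $W_{>j}$ for $(W_{j+1},\dots,W_K)$. Logarithms are to base $2$. In asymptotic statements $N$ is fixed and $K\to\infty$.}

\section{Problem Statement and Preliminaries}
We use the model of \cite{SJ}, with $N\ge2$ and $K\ge2$ throughout.

\subsection{Locally Decodable Codes (LDC)}
\begin{definition}[LDC and SLDC]
Let $W_1,\dots,W_K$ be independent, each of entropy $L_w>0$. An LDC of length $M$ and locality $N$ consists of functions $X_1,\dots,X_M$ of $(W_1,\dots,W_K)$, each of entropy $L_x$, and non-empty families $\mathcal S_1,\dots,\mathcal S_K$ of $N$-element subsets of $[1:M]$, such that $H(W_k\mid X_S)=0$ for all $S\in\mathcal S_k$. It is an SLDC if, for each $k$, all $m\in[1:M]$ lie in equally many members of $\mathcal S_k$. Its symbol rate is $R_s=L_w/L_x$.
\end{definition}

\begin{definition}[Minimum Length]
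$M^*(N,K,R)$ is the least length of an SLDC with locality $N$, $K$ source symbols and $R_s\ge R$.
\end{definition}

\begin{definition}[Linear LDC]
An LDC is linear if, for some finite field $\F$, each $W_k$ is uniform on $\F^L$ and each $X_m$ consists of $n$ linear forms in $(W_1,\dots,W_K)$. In this case $R_s=L/n$.
\end{definition}

The $n$ forms need not be independent. Our converses use only $H(X_m)\le L_x$. In a construction with $KL\ge n$, we can enlarge the span of the forms to dimension $n$, so that all coded symbols have entropy exactly $n\log|\F|$.

\subsection{Private Information Retrieval (PIR$_{\max}$)}
\begin{definition}[PIR$_{\max}$]
Each database $i\in[1:N]$ has $M_i$ possible queries. The answer to a query is a function of $W_1,\dots,W_K$ of size $L_x$. For each $k$ there is a distribution on $N$-tuples of queries, one per database, whose answers determine $W_k$. The marginal distribution at each database does not depend on $k$. The rate is $L_w/(NL_x)$, and the upload cost is $\max_i\log M_i$.
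\end{definition}

The capacity of this problem is $C^*(N,K)/N$ \cite{SJPIR}, which decreases to $1-1/N$.

\subsection{Connection between SLDCs and PIR$_{\max}$}
The following class lets us prove each converse once for both problems.

\begin{definition}[Balanced LDC]
An LDC is balanced if there are distributions $\mu$ on $[1:M]$ and $\nu_k$ on $\mathcal S_k$ such that, for every $k$, a uniformly random element of a set $S\sim\nu_k$ has distribution $\mu$.
\end{definition}

An SLDC is balanced, with $\mu$ and all $\nu_k$ uniform. The answers of a PIR$_{\max}$ scheme, indexed by database and query, form a balanced LDC of length $\sum_iM_i$. Its symbol rate is $N$ times the rate of the scheme.

\section{Main Results}
\subsection{Code Length Results}
The first theorem extends the exponential bound of \cite{SJ} from the rate $C^*$ to all rates from $N-1$ upward.

\begin{theorem}\label{thm:above}
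If $N-1\le R\le C^*(N,K)$, then
\[
N^{K-1}\le M^*(N,K,R)\le N^K .
\]
More generally, every balanced LDC with $R_s\ge N-1$ has $M\ge N^{K-1}/4$.
\end{theorem}

The upper bound is the code of \cite{SJ}. The lower bounds are proved in Section~\ref{sec:above}. Together with \eqref{eq:signs}, they give the exact value $M^*(2,K,1)=2^{K-1}$.

{\it Remark: Theorem~\ref{thm:above} fails for the universal LDCs of \cite{SJ}, in which each coded symbol need only lie in some decoding set of each source symbol. Cutting every source symbol into $N-1$ uncoded pieces gives such a code with $R_s=N-1$ and $M=(N-1)K$.}

\medskip
Our main theorem shows that any fixed loss in rate removes the exponential growth.

\begin{theorem}\label{thm:below}
For all integers $N\ge2$, $K\ge4$ and $t\ge1$, there is a linear SLDC with
\[
R_s=(N-1)\bigl(1-(3/4)^t\bigr),\qquad
\log M\le\log N+12(N-1)\,t\,16^t\,K^{1-4^{-t}}\log(2K).
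\]
Each coded symbol consists of $4^t$ elements of a field of size less than $2K$.
\end{theorem}

The construction is given in Section~\ref{sec:below}. Taking $t$ to be a large constant and using Theorem~\ref{thm:above}, we obtain the exponent at every rate.

\begin{corollary}\label{cor:exponent}
\[
\lim_{K\to\infty}\frac{\log M^*(N,K,R)}{K}=
\begin{cases}0,&0<R<N-1,\\ \log N,&R=N-1.\end{cases}
\]
\end{corollary}

No other case arises, since a fixed $R>N-1$ exceeds $C^*(N,K)$ for large $K$. The third theorem limits how short linear codes below the threshold can be.

\begin{theorem}\label{thm:linear}
Consider a balanced linear LDC with $R_s>N-2$, $K\ge2^{44}$, and $n$ field elements per coded symbol. Put $\ell=\max\{2,\,1/(R_s-N+2)\}$. Then
\begin{align}
\log M&\ge\frac{(\log K)^2}{8\log\ell}-\log K,\label{eq:quasi}\\
\log M&\ge(K/32)^{1/(n+1)}-\log K.\label{eq:stretched}
\end{align}
\end{theorem}

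The proof is in Section~\ref{sec:linear}. Bound \eqref{eq:quasi} depends on neither the field nor $n$. For $N=2$ it excludes polynomial length even at rates $K^{-o(1)}$. Bound \eqref{eq:stretched} shows that when $n$ is bounded, as it is in Theorem~\ref{thm:below} for fixed $t$, some power of $K$ in $\log M$ is unavoidable.

\subsection{Upload Cost Results}
\begin{corollary}\label{cor:pir}
The following hold for PIR$_{\max}$ with $N$ databases and $K$ messages.
\begin{enumerate}
\item[(a)] Every fixed rate below $1-1/N$ is achievable with upload cost $O(K^{1-c})$ for some $c>0$, with messages of $O(\log K)$ bits. Rate $1-1/N-o(1)$ is achievable with upload cost $o(K)$.
\item[(b)] Every scheme of rate at least $1-1/N$ has upload cost at least $(K-2)\log N-2$.
\item[(c)] Schemes with linear answers and a fixed rate above $1-2/N$ have upload cost $\Omega(\log^2K)$.
\item[(d)] For $N=2$, schemes with one-bit messages and $\F_2$-linear answers have worst-case total communication $\Omega(\log^2K/\log\log K)$.
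\end{enumerate}
\end{corollary}

The proof is in Section~\ref{sec:pir}. For comparison with (d), the best lower bound reported in \cite{BPP} for unrestricted two-database schemes is $(6-o(1))\log K$.

\section{Converse Proof of Theorem~\ref{thm:above}}\label{sec:above}
We use the tree of decoding sets introduced in \cite{SJ}. The argument there needs a chain of inequalities to be tight. We avoid this by bounding the joint entropy of whole subtrees.

Take a balanced LDC with $R_s\ge N-1$. Scale all entropies so that $L_x=1$ and $L_w\ge N-1$. If $T\subseteq[1:M]$ contains a decoding set of $W_j$, then independence of the source symbols gives
\begin{equation}\label{eq:peel}
H(X_T\mid W_{>j})=L_w+H(X_T\mid W_{>j-1}).
\end{equation}
For $j\in[0:K]$ put $a_j(m)=H(X_m\mid W_{>j})$. This lies in $[0,1]$ and is non-decreasing in $j$. Call $m$ \emph{heavy} if $a_1(m)+a_2(m)>1$.

\begin{lemma}\label{lem:heavy}
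The heavy indices have total $\mu$-measure at least $1/4$.
\end{lemma}
\begin{proof}
For $m\in S\in\mathcal S_j$, subadditivity and \eqref{eq:peel} give $\sum_{i\in S}a_j(i)\ge N-1+a_{j-1}(m)$, as in \cite[Lemma~1]{SJ}. Average over $S\sim\nu_j$ and a uniform $m\in S$. With $\bar a_j=\E_\mu a_j$, the result is $1-\bar a_j\le(1-\bar a_{j-1})/N$. Hence $1-\bar a_j\le N^{-j}$.

If $m$ is not heavy, then $(1-a_1(m))+(1-a_2(m))\ge1$. By Markov's inequality this has probability at most $1/N+1/N^2\le3/4$.
\end{proof}

A \emph{decoding tree} has levels $1,\dots,K$, with the root at level $1$, and its nodes carry labels from $[1:M]$. For $j\in[2:K]$, each node at level $j-1$ has $N$ children. Their labels form a decoding set of $W_j$ that contains the label of the parent. There are $N^{K-1}$ leaves.

\begin{lemma}\label{lem:tree}
In any decoding tree, a heavy index labels at most one leaf.
\end{lemma}
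\begin{proof}
Let $T(v)$ be the set of labels in the subtree rooted at $v$. We first show that
\begin{equation}\label{eq:subtree}
H(X_{T(v)}\mid W_{>j})\le1\quad\text{for every node $v$ at level $j$.}
\end{equation}
This holds at the leaves. Let $v$ be at level $j-1$, and suppose that its children $v_1,\dots,v_N$ satisfy \eqref{eq:subtree}. The set $T(v)=\bigcup_iT(v_i)$ contains a decoding set of $W_j$. So \eqref{eq:peel} gives
\[
H(X_{T(v)}\mid W_{>j-1})\le\sum_{i=1}^NH(X_{T(v_i)}\mid W_{>j})-L_w\le1 .
\]

Now suppose that $m$ labels two leaves. Let $v$ be their lowest common ancestor, at level $j-1\ge1$. Two of the sets $T(v_i)$ contain $m$, so submodularity improves the last display by $a_j(m)$. Therefore
\[
a_{j-1}(m)\le H(X_{T(v)}\mid W_{>j-1})\le1-a_j(m).
\]
Since $j\ge2$, monotonicity shows that $m$ is not heavy.
\end{proof}

Grow a random decoding tree as follows. The root label has distribution $\mu$. A node at level $j-1$ with label $m$ draws the labels of its children from $\nu_j$, conditioned to contain $m$. If $m\sim\mu$, then the drawn set has distribution $\nu_j$, and a uniformly chosen child has a label with distribution $\mu$.

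By induction, the expected number of leaves labelled $m$ is $N^{K-1}\mu(m)$. Lemma~\ref{lem:tree} thus gives $\mu(m)\le N^{-(K-1)}$ for every heavy $m$. By Lemma~\ref{lem:heavy}, there are at least $N^{K-1}/4$ heavy indices. For an SLDC we have $\mu(m)=1/M$, so a single heavy index gives $M\ge N^{K-1}$. \qed

\section{Achievability Proof of Theorem~\ref{thm:below}}\label{sec:below}
In this section $\F$ is a finite field of characteristic two. We work with codes in which the sum of two coded symbols equals the desired source symbol, up to interference in a known subspace.

\begin{definition}[Scheme]
A $(K,n,r,h)$ scheme consists of a finite set $\mathcal U$ of queries with $\log|\mathcal U|\le h$, linear maps $A_u:(\F^n)^K\to\F^n$ for $u\in\mathcal U$, permutations $\sigma_1,\dots,\sigma_K$ of $\mathcal U$, and $r$-dimensional subspaces $I_1,\dots,I_K$ of $\F^n$, such that
\begin{equation}\label{eq:scheme}
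A_u(w)+A_{\sigma_k(u)}(w)\in w_k+I_k
\end{equation}
for all $u$, all $k$, and all $w=(w_1,\dots,w_K)\in(\F^n)^K$.
\end{definition}

Our aim is to make both $r/n$ and $h/K$ small. Three elementary operations on a $(K,n,r,h)$ scheme will be used.
\begin{enumerate}
\item[(i)] Setting some $w_k$ to zero lowers $K$.
\item[(ii)] Running $c$ copies side by side on one query gives a $(K,cn,cr,h)$ scheme.
\item[(iii)] Giving each of $c$ blocks of source symbols its own query, and adding the $c$ outputs, gives a $(cK,n,r,ch)$ scheme. Here $\sigma_k$ changes only the query of the block that contains $k$, so the other blocks cancel in \eqref{eq:scheme}.
\end{enumerate}

\subsection{Example: $N=2$, $R_s=1/4$}
\begin{lemma}\label{lem:base}
For every integer $q$ with $1\le q\le|\F|$, there is a $(q^3,4,3,3q^2)$ scheme.
\end{lemma}
\begin{proof}
Choose $Q\subseteq\F$ of size $q$, and index the source symbols by $k=(k_1,k_2,k_3)\in Q^3$. Identify $\F^4$ with the affine functions of $z=(z_1,z_2,z_3)\in\F^3$. Let $I_k$ consist of those that vanish at $z=k$. Each $w_k$ is an affine function, and we put $f(k)=w_k(k)$. We need the left side of \eqref{eq:scheme} to take the value $f(k)$ at $z=k$.

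For $x,y\in Q^3$, let $p^1_{x,y},p^2_{x,y},p^3_{x,y}$ be the univariate polynomials of least degree such that
\begin{align*}
p^1_{x,y}(\zeta)&=f(\zeta,x_2,y_3)&&\text{for }\zeta\in\{x_1,y_1\},\\
p^2_{x,y}(\zeta)&=f(y_1,\zeta,x_3)&&\text{for }\zeta\in\{x_2,y_2\},\\
p^3_{x,y}(\zeta)&=f(x_1,y_2,\zeta)&&\text{for }\zeta\in\{x_3,y_3\}.
\end{align*}
Each has degree at most one and depends linearly on $w$. For $U\subseteq Q^3$, define the affine functions
\[
p_{x,y}(z)=p^1_{x,y}(z_1)+p^2_{x,y}(z_2)+p^3_{x,y}(z_3),\qquad
A_U=\sum_{(x,y)\in U\times U}p_{x,y}.
\]

First we check decodability. For $k\notin U$,
\[
A_U+A_{U\cup\{k\}}=p_{k,k}+\sum_{y\in U}(p_{k,y}+p_{y,k}).
\]
The interpolation conditions give $p_{k,k}(k)=3f(k)=f(k)$ and
\[
p_{k,y}(k)=f(y_1,k_2,k_3)+f(k_1,y_2,k_3)+f(k_1,k_2,y_3)=p_{y,k}(k).
\]
So $A_U+A_{U\triangle\{k\}}$ takes the value $f(k)$ at $k$, for every $U$.

Next we count the queries. The polynomial $p^1_{x,y}$ depends on $x$ only through $(x_1,x_2)$, and on $y$ only through $(y_1,y_3)$. Likewise, each of $p^2_{x,y}$ and $p^3_{x,y}$ ignores one coordinate of $x$ and one of $y$. As the characteristic is two, $A_U$ depends on $U$ only through the parities of its intersections with the $3q^2$ axis-parallel lines of $Q^3$.

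Let $\mathcal U\subseteq\F_2^{3q^2}$ be the subspace of all such parity vectors, and let $\sigma_k$ add the parity vector of $\{k\}$. Then \eqref{eq:scheme} holds.
\end{proof}

With the values $f(k)$ as source symbols and the $A_u$ as coded symbols, this is already an SLDC with $N=2$, $R_s=1/4$ and $\log M\le3K^{2/3}$.

{\it Remark: The cube and its three cancelling terms come from the two-database protocol of Chor et al.\ \cite{CGKS}, whose answers contain three tables of length $q$. We replace each table by a polynomial of degree one. This adapts the way in which \cite{FIKW} evaluates quadratic polynomials on replicated shares.}

\subsection{Cancelling the Interference}
The next lemma multiplies the interference fractions $r/n$ of two schemes.

\begin{lemma}\label{lem:compose}
Given a $(K_1,n,r,h_1)$ scheme and a $(K_2,r,r',h_2)$ scheme, there is a $(K_1K_2,n,r',h)$ scheme with
\[
h=K_2h_1+K_1^2\,nr\,h_2\log|\F| .
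\]
\end{lemma}
\begin{proof}
Denote the two schemes by $(\mathcal U,A,\sigma,I)$ and $(\mathcal U',A',\sigma',I')$. Index the source symbols by $(x,b)\in[1:K_1]\times[1:K_2]$, and let $w^b=(w_{x,b})_x$ be the $b$th block. Fix an isomorphism $\iota_x:\F^r\to I_x$ for each $x$. By \eqref{eq:scheme}, there are linear maps $P_{x,u}:(\F^n)^{K_1}\to\F^r$ with
\begin{equation}\label{eq:residual}
A_u(w^b)+A_{\sigma_x(u)}(w^b)=w_{x,b}+\iota_xP_{x,u}w^b .
\end{equation}
The $\F$-linear maps $(\F^n)^{K_1}\to\F^r$ form a vector space over $\F_2$. Fix a basis $\mathcal B$ of it, so that $|\mathcal B|=K_1nr\log|\F|$. Let $\mathcal B(x,u)\subseteq\mathcal B$ be the subset whose sum is $P_{x,u}$.

A query of the new scheme consists of an element $u_b\in\mathcal U$ for each $b$, and an element $v_{x,P}\in\mathcal U'$ for each $x\in[1:K_1]$ and $P\in\mathcal B$. There are at most $2^h$ queries. The output is
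\begin{equation}\label{eq:output}
\sum_bA_{u_b}(w^b)+\sum_x\sum_{P\in\mathcal B}\iota_xA'_{v_{x,P}}\bigl(Pw^1,\dots,Pw^{K_2}\bigr)\ \in\F^n .
\end{equation}
The permutation for $(x,b)$ first applies $\sigma'_b$ to those $v_{x,P}$ with $P\in\mathcal B(x,u_b)$, and then applies $\sigma_x$ to $u_b$. All other entries are unchanged. The first step is a bijection because it does not change $u_b$, and the second is clearly a bijection.

Add the outputs \eqref{eq:output} at a query and at its image. The terms with unchanged entries cancel. By \eqref{eq:residual}, and by \eqref{eq:scheme} for the second scheme, what remains lies in
\[
w_{x,b}+\iota_xP_{x,u_b}w^b+\sum_{P\in\mathcal B(x,u_b)}\iota_xPw^b+\iota_x(I'_b)
\;=\;w_{x,b}+\iota_x(I'_b).
\]
So we may take $I_{(x,b)}=\iota_x(I'_b)$, which has dimension $r'$.
\end{proof}

{\it Remark: The number of copies of the second scheme is $K_1|\mathcal B|$, while the saving $K_2/h_2$ in each copy is a power of $K_2$. The correction is therefore cheap when $K_2$ is much larger than $K_1$.}

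\subsection{General Proof for Arbitrary $N,K,t$}
Choose $\F$ with $K\le|\F|<2K$. Put
\[
\kappa=\log|\F|,\qquad n=4^t,\qquad G=\lfloor K^{1/n}\rfloor\ge\tfrac12K^{1/n}.
\]
We claim that for each $i\in[0:t]$ there is a $(K_i,n,r_i,h_i)$ scheme with
\[
K_i=G^{4^i-1},\qquad r_i=3^i4^{t-i},\qquad h_i=3in^2\kappa K_i/G .
\]
For $i=0$, take a single query, the zero map, and $I_1=\F^n$.

Suppose that the claim holds for some $i<t$, and let $q=GK_i=G^{4^i}\le K$. Since $4$ divides $r_i$, Lemma~\ref{lem:base} and operation (ii) give a $(q^3,r_i,r_{i+1},3q^2)$ scheme. Use it as the second scheme in Lemma~\ref{lem:compose}. The result has $K_iq^3=K_{i+1}$ source symbols, and its last parameter is at most
\[
q^3h_i+3K_i^2n^2q^2\kappa=\frac{3in^2\kappa K_{i+1}}{G}+\frac{3n^2\kappa K_{i+1}}{G}=h_{i+1}.
\]
This proves the claim.

We have $K_t\le K$. Apply operation (iii) with $c=\lceil K/K_t\rceil\le2K/K_t$, and then operation (i). This gives a $(K,4^t,3^t,h)$ scheme with
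\[
h\le12\,t\,16^t\,K^{1-4^{-t}}\log(2K).
\]

It remains to pass to locality $N$, for which we use the transformation from two to $N$ servers in \cite{FIKW}. Choose a complement $\Gamma_k$ of $I_k$ in $\F^n$. Let $W_k=(W_k^1,\dots,W_k^{N-1})$ be uniform on $\Gamma_k^{N-1}$. For $i\in[0:N-1]$ and $\mathbf u=(u_1,\dots,u_{N-1})\in\mathcal U^{N-1}$, define
\[
X_{i,\mathbf u}=\sum_{a=1}^{N-1}A_{u_a}(W_1^a,\dots,W_K^a).
\]
Let $\mathbf u^{k,i}$ be $\mathbf u$ with $u_i$ replaced by $\sigma_k(u_i)$. The decoding sets of $W_k$ are
\begin{equation}\label{eq:sets}
\bigl\{(0,\mathbf u),(1,\mathbf u^{k,1}),\dots,(N-1,\mathbf u^{k,N-1})\bigr\},\qquad\mathbf u\in\mathcal U^{N-1}.
\end{equation}

The code is correct, because $X_{0,\mathbf u}+X_{i,\mathbf u^{k,i}}\in W_k^i+I_k$ determines $W_k^i\in\Gamma_k$. It is perfectly smooth, because $\sigma_k$ is a permutation and so the sets \eqref{eq:sets} partition the indices.

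A source symbol has $L=(N-1)(4^t-3^t)$ field elements, and a coded symbol has $n=4^t$. Since $K\ge4$, we have $KL\ge n$, so every coded symbol can be padded to entropy $n\kappa$. Thus $R_s=(N-1)(1-(3/4)^t)$ and $\log M\le\log N+(N-1)h$. \qed

\section{Converse Proof of Theorem~\ref{thm:linear}}\label{sec:linear}
The idea is to take tensor powers of the coded symbols. Their $D$th powers span a space whose dimension is at most proportional to $M$. Decodability forces this dimension to grow by a large factor with each power.

\subsection{Reduction to Pairs of Coded Symbols}
The linear forms in the source symbols make up a space $V=V_1\oplus\cdots\oplus V_K$, where $V_k$ consists of the forms in $W_k$ alone. Let $\mathcal X_m\subseteq V$ be the span of the forms in $X_m$, so that $\dim\mathcal X_m\le n$. For $S\in\mathcal S_k$ we have $V_k\subseteq\sum_{m\in S}\mathcal X_m$. Hence, for distinct $m_0,m_1\in S$,
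\begin{equation}\label{eq:pair}
\dim\bigl(V_k\cap(\mathcal X_{m_0}+\mathcal X_{m_1})\bigr)\ge L-(N-2)n\ge1 .
\end{equation}

Fix an integer $b$ with $1\le b\le L-(N-2)n$. Extend scalars to the algebraic closure, which we again call $\F$. A generic linear map $V_k\to\F^b$ is surjective on each of the finitely many subspaces in \eqref{eq:pair}. Apply the direct sum of such maps to $V$ and to all $\mathcal X_m$, and keep the same names for the images. Now $\dim V_k=b$, and $V_k\subseteq\mathcal X_{m_0}+\mathcal X_{m_1}$ for every pair as above. Let $\iota_k:\F^b\to V$ be the inclusion of $V_k$.

Call such a triple $e=(k,m_0,m_1)$ an \emph{edge of color $k$}, and write $e(i)=m_i$. For each edge, choose linear maps
\begin{equation}\label{eq:phi}
\phi_{e,i}:\F^b\to\mathcal X_{e(i)}\quad(i=0,1)\qquad\text{with}\qquad\phi_{e,0}-\phi_{e,1}=\iota_k .
\end{equation}
A \emph{random edge of color $k$} is a uniform ordered pair of distinct elements of a set $S\sim\nu_k$. Each of its two endpoints has distribution $\mu$.

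\begin{lemma}\label{lem:tensor}
Let $D\ge1$ be an integer and let $\Lambda\ge1$. Suppose that, for every $m$ and every $d\in[0:D]$, the images of the maps $\phi_{e,i}^{\otimes d}$ with $e(i)=m$ span a space of dimension at most $\Lambda b^d$. Then
\[
M\ge\frac1{2\Lambda}\left(\frac{K}{16D^2\Lambda}\right)^D .
\]
\end{lemma}

We defer the proof to Section~\ref{sec:tensor}.

\subsection{Proof of the Two Bounds}
For \eqref{eq:quasi}, take $b=L-(N-2)n$, so that $n\le\ell b$. Let $D=\lfloor\log K/(4\log\ell)\rfloor$. If $D=0$, the bound is trivial. Otherwise, the images in Lemma~\ref{lem:tensor} lie in $\mathcal X_m^{\otimes d}$, so we may take $\Lambda=\ell^D\le K^{1/4}$. Since $K\ge2^{44}$, we also have $16D^2\le(\log K)^2\le K^{1/4}$. Therefore
\[
\log M\ge\frac D2\log K-\frac14\log K-1\ge\frac{(\log K)^2}{8\log\ell}-\log K .
\]

For \eqref{eq:stretched}, take $b=1$ and $D=\lfloor(K/32)^{1/(n+1)}\rfloor-1$. The bound is trivial if $D<1$. The images are now spanned by tensors $x^{\otimes d}$ with $x\in\mathcal X_m$. Expanding $x$ in a basis shows that their span has dimension at most the number of monomials of degree $d$ in $n$ variables. So we may take $\Lambda=(D+1)^{n-1}$. Then $16D^2\Lambda\le K/2$ and $2\Lambda\le K/16$. This gives $\log M\ge D+4-\log K$, which implies \eqref{eq:stretched}. \qed

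\subsection{Proof of Lemma~\ref{lem:tensor}}\label{sec:tensor}
We may assume that $K\ge16D^2\Lambda$. Put $s=\lfloor K/(D+1)\rfloor\ge K/(4D)$ and $t=\lfloor4D\Lambda\rfloor\le s$.

For a subspace $Y\subseteq\F^p\otimes E=E^p$, define its \emph{slices}
\[
Y[a]=\{y_a:(y_1,\dots,y_p)\in Y,\ y_1=\cdots=y_{a-1}=0\}\subseteq E,\qquad a\in[1:p].
\]
Their dimensions add up to $\dim Y$. For $C\subseteq[1:K]$, let $\pi_C$ be the projection of $V$ onto $V_C=\bigoplus_{k\in C}V_k$.

A \emph{state of degree $d$} is a non-empty set $C$ of colors together with a subspace $Z\subseteq V_C^{\otimes d}$. For each edge $e$ with color in $C$, let
\[
Y_e=\bigl\{y\in(\F^b)^{\otimes d}:(\pi_C\phi_{e,i})^{\otimes d}y\in Z\text{ for }i=0,1\bigr\}.
\]
We attach two numbers to the state,
\[
\alpha=b^{-d}\,\E\dim Y_e,\qquad\beta=b^{-d}\dim Z,
\]
where $e$ is a random edge of a uniform color in $C$.

Start in degree $D$ with $C=[1:K]$, and let $Z$ be the sum of the images of all $\phi_{e,i}^{\otimes D}$. Then $\alpha=1$ and $\beta\le M\Lambda$. From any state of degree $d\ge1$ with $|C|\ge2s$, we will construct a random state $(C',Z')$ of degree $d-1$ such that $|C'|=|C|-s$ and
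\begin{equation}\label{eq:step}
\E\beta'\le\frac ts\,\beta,\qquad\E\alpha'\ge\alpha-\frac1{2D}.
\end{equation}
Since $K\ge(D+1)s$, this can be done $D$ times. In degree $0$, all tensor powers of maps are the identity on $\F$, so $Y_e=Z$ and $\alpha=\beta$. Taking expectations gives $1/2\le(t/s)^DM\Lambda$, which implies the lemma. It remains to establish \eqref{eq:step}.

\medskip\noindent{\bf The new state.}
Choose uniformly an $s$-element set $B\subseteq C$, a $t$-element set $T\subseteq B$, and, independently, an index $a\in[1:b]$. Let $C'=C\setminus B$ and
\[
\widehat Z=\bigl(\pi_B\otimes\pi_{C'}^{\otimes(d-1)}\bigr)Z\subseteq V_B\otimes V_{C'}^{\otimes(d-1)}.
\]
Slice $\widehat Z$ along its first factor, whose basis is indexed by $B\times[1:b]$ in lexicographic order. Put
\[
Z'=\sum_{k\in T}\widehat Z[k,a].
\]
Given $B$, each slice is included with probability $t/(sb)$. Since $\dim\widehat Z\le\dim Z$, the first inequality in \eqref{eq:step} follows.

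\medskip\noindent{\bf Edges with color in $T$.}
For every edge $e$ with color in $C$, slice $Y_e$ along its first factor, and put
\[
G_{e,i}=\phi_{e,i}^{\otimes(d-1)}\,Y_e[a]\subseteq V^{\otimes(d-1)}.
\]
These spaces do not depend on $B$ or $T$. We claim that
\begin{equation}\label{eq:covered}
\pi_{C'}^{\otimes(d-1)}G_{e,i}\subseteq Z'\quad\text{whenever the color $k$ of $e$ lies in $T$.}
\end{equation}
Indeed, $k\in B$. So \eqref{eq:phi} shows that $\pi_{C'}\phi_{e,0}$ and $\pi_{C'}\phi_{e,1}$ are the same map $\psi$, and that $\pi_B\phi_{e,0}-\pi_B\phi_{e,1}=\iota_k$. For $y\in Y_e$, both vectors $(\pi_B\phi_{e,i}\otimes\psi^{\otimes(d-1)})y$ lie in $\widehat Z$. Hence so does their difference $(\iota_k\otimes\psi^{\otimes(d-1)})y$.

If $y_1=\cdots=y_{a-1}=0$, this difference vanishes in all positions before $(k,a)$, and equals $\psi^{\otimes(d-1)}y_a$ in position $(k,a)$. This proves \eqref{eq:covered}.

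\medskip\noindent{\bf Edges with color in $C'$.}
Let $e$ be a random edge of a uniform color $k\in C'$. Let $H_i$ be the sum of the spaces $G_{f,i}$ over all edges $f$ with color in $T$ and $f(i)=e(i)$. Write $Y'_e$ for the space attached to $e$ in the new state. By \eqref{eq:covered}, it contains every $y\in Y_e[a]$ such that $\phi_{e,i}^{\otimes(d-1)}y\in H_i$ for both $i$. Thus
\begin{equation}\label{eq:loss}
\dim Y'_e\ge\dim Y_e[a]-\sum_{i=0}^1\dim\bigl((G_{e,i}+H_i)/H_i\bigr).
\end{equation}
The color $k$ is uniform on $C$, and $a$ is independent of $e$. So the first term on the right has expectation $\alpha b^{d-1}$.

To bound the other terms, fix $i$ and $a$. Draw $m\sim\mu$ and, independently, a uniform sequence of distinct colors $k_1,\dots,k_{t+1}\in C$. Given these, draw independent random edges $f_j$ of color $k_j$, each conditioned on $f_j(i)=m$. Then $(\{k_1,\dots,k_t\},f_{t+1})$ has the same distribution as $(T,e)$. Under this coupling, $H_i$ contains $G_{f_1,i}+\cdots+G_{f_t,i}$. Let
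\[
\Delta_j=\dim\sum_{l\le j}G_{f_l,i}-\dim\sum_{l<j}G_{f_l,i}.
\]
The $i$th subtracted term in \eqref{eq:loss} is then at most $\Delta_{t+1}$.

The sequence $(f_j)$ is exchangeable and dimension is submodular, so $\E\Delta_j$ is non-increasing in $j$. By the hypothesis of the lemma, $\sum_j\Delta_j\le\Lambda b^{d-1}$. Therefore
\[
\E\Delta_{t+1}\le\frac{\Lambda b^{d-1}}{t+1}\le\frac{b^{d-1}}{4D}.
\]
Substituting this into \eqref{eq:loss} gives the second inequality in \eqref{eq:step}. \qed

\section{Proof of Corollary~\ref{cor:pir}}\label{sec:pir}
For (a), take the code of Section~\ref{sec:below}, and let database $i+1$ answer the query $\mathbf u$ with $X_{i,\mathbf u}$. To retrieve $W_k$, the user requests a uniformly chosen set from \eqref{eq:sets}. Each query is uniform on $\mathcal U^{N-1}$ for every $k$, so the scheme is private. Its rate is $(1-1/N)(1-(3/4)^t)$.

A large constant $t$ gives the first assertion, with any $c<4^{-t}$. For the second, take $t=\lfloor\frac14\log\log K\rfloor$. Then $4^t\le\sqrt{\log K}$, and the upload cost is at most $K2^{-\sqrt{\log K}}(\log K)^{O(1)}=o(K)$.

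For the remaining parts, view the scheme as a balanced LDC of length $M$. Its upload cost is at least $\log(M/N)$. Part (b) follows from Theorem~\ref{thm:above}, and part (c) from \eqref{eq:quasi}. For (d), either some answer has more than $\log^2K$ bits, or \eqref{eq:quasi} applies with $\ell\le\log^2K$. \qed

\section{Discussion}
The minimum length of an SLDC is within a factor $N$ of $N^K$ at all feasible rates from $N-1$ upward, and it is subexponential at every fixed smaller rate. For PIR, an upload cost linear in $K$ is needed to reach the rate $1-1/N$, but not to approach it.

We have not determined the order of $\log M$ below the threshold. For linear codes of a fixed rate between $N-2$ and $N-1$, it lies between $\Omega(\log^2K)$ and $O(K^{1-c})$. By \eqref{eq:stretched}, reaching $K^{o(1)}$ in this range would require an unbounded number of field elements per coded symbol.

The question of polynomial length also remains open in two cases. Theorem~\ref{thm:linear} relies on tensor products, so it says nothing about non-linear codes. It also needs a pair of coded symbols to reveal part of a source symbol, which is not guaranteed when $R_s\le N-2$. This second case includes $N=3$ and $R_s=1$, and hence the classical problem of three-query LDCs.

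\end{document}
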